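\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Integers represented by a binary form]{On the number of integers represented by a binary form}
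\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D45, Secondary 11D59, 11E76}
\keywords{binary forms, determinant method}

\begin{abstract}
Stewart and Xiao showed that an integral binary form $F$ of degree $d\geq 3$ without repeated factors represents asymptotically $C_FZ^{2/d}$ integers in $[-Z,Z]$. We give a short proof of their theorem, with its error term and with the value of $C_F$, which quotes no estimate for the number of points of bounded height on a surface.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a form in $\bZ[x,y]$ of degree $d\geq 3$ whose discriminant $\Delta(F)$ is not zero. Write $R_F(Z)$ for the number of non-zero integers in $[-Z,Z]$ which are values of $F$ on $\bZ^2$, and $A_F$ for the area of the region $|F(x,y)|\leq 1$ in $\bR^2$.

For irreducible $F$, Mahler \cite{Mah} showed in 1933 that $|F(x,y)|\leq Z$ has asymptotically $A_FZ^{2/d}$ integer solutions, and five years later Erd\H{o}s and Mahler \cite{EM} showed that $R_F(Z)$ has the same order of magnitude. Hooley \cite{Hoo1}, \cite{Hoo2}, \cite{Hoo3} found asymptotic formulae for $R_F(Z)$ for irreducible cubic forms and for certain quartic forms. Heath-Brown \cite[Theorem 8]{HB2} proved in 2002 that almost all values of $F$ have just one representation up to automorphisms of $F$. The asymptotic formula for general $F$ was established in 2016 by Stewart and Xiao \cite{SX}, to whom we refer for a fuller history.

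Their error term involves the following exponent. When $F$ has a real linear factor, let
\begin{equation}\label{beta1}
\beta_F=\begin{cases}
12/19 & \text{if $d=3$ and $F$ is irreducible over $\bQ$,}\\
1/2 & \text{if $d=3$ and $F$ is reducible over $\bQ$,}\\
3/\bigl((d-2)\sqrt d+3\bigr) & \text{if } 4\leq d\leq 8,\\
1/(d-1) & \text{if } d\geq 9.
\end{cases}
\end{equation}
When it has none, let
\begin{equation}\label{beta2}
\beta_F=\begin{cases}
3/(d\sqrt d) & \text{if $d=4$ or $6$,}\\
1/(d-1) & \text{if } d\geq 8.
\end{cases}
\end{equation}
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}\label{MT}
There is a positive number $C_F$ such that, for each $\ep>0$ and all $Z\geq 1$,
\[R_F(Z)=C_FZ^{\frac2d}+O_{F,\ep}\left(Z^{\beta_F+\ep}\right).\]
\end{theorem}

These are the exponents of the arXiv version of \cite{SX}. The value $1/2$ is obtained there by quoting the bound $B^{4/3+\ep}$ of \cite{HB1} as $B^{4/9+\ep}$, and in \cite[Section 2]{SX2} it is replaced by $4/7$ or $5/9$, according to the number of rational linear factors. We prove the theorem with $1/2$. For forms without a rational linear factor our argument gives somewhat more than is stated, see (\ref{better}). For instance $12/19=0.631\ldots$ may be lowered to $(2+\sqrt3)/6=0.622\ldots$.

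The difficulty in Theorem \ref{MT} is to bound the number of points, outside the lines, on the surface $F(x_1,y_1)=F(x_2,y_2)$. For this Stewart and Xiao appeal to Salberger's general theorem on surfaces \cite{S2}, to his work on families of conics \cite{S1}, to his refinement for cubic surfaces \cite{S3} and to Heath-Brown's theorem on cubic surfaces with three coplanar rational lines \cite{HB1}. We use none of these results, and prove what is needed in Section \ref{surface}. Three observations make the proof short.

First, the surface is fixed and smooth. The determinant method may therefore be run with the powers of one fixed prime as moduli, and the only local tool required is the implicit function theorem. Secondly, if $F$ has no rational linear factor then the solutions of $|F(x,y)|\leq Z$ lie in $O(\log Z)$ unimodular images of a square of side $O(Z^{1/d})$. This gains so much that for irreducible cubic forms the crudest treatment of conics is enough. Thirdly, the main term is the mean value of a periodic function, so that Theorem \ref{MT} requires no knowledge of the automorphism group of $F$ beyond its finiteness.

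The underlying methods are not ours. Lemmas \ref{local}, \ref{aux} and \ref{count} specialize Salberger's global form \cite{S2} of the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB2}. In particular, the use of all small primes at once and the comparison of auxiliary curves attached to nested congruence classes are Salberger's ideas. (The comparison can be avoided by quoting the deeper bound of \cite{BCN} for curves of large degree; see the discussion in \cite{BPW}.) Nested classes modulo powers of one prime occur, for another purpose, in \cite{BHB}. Lemma \ref{reducible} uses the three pencils of conics of \cite{HB1}, to which we add the inequality (\ref{product}). Lemma \ref{Mahler} combines an argument from \cite{HB2}, also used in \cite{SX}, with a proof of Mahler's theorem.

To describe $C_F$, let $\Aut F$ be the group of matrices $A$ in $\GL_2(\bQ)$ with $F(A\Bu)=F(\Bu)$ identically. It permutes the $d$ zeros of $F$ in $\bP^1(\bC)$ and only $\pm I$ can fix them all, so it is finite. Hence it is conjugate to a group of rotations $\CC_n$ of order $n$ or to a dihedral group $\DD_n$ of order $2n$, with $n\in\{1,2,3,4,6\}$; see \cite{New}. Its image $G$ in $\PGL_2(\bQ)$ thus has order at most $3$, or is the four-group, or is the symmetric group on three letters. We have $|\Aut F|=\kappa|G|$, where $\kappa=1$ for odd $d$ and $\kappa=2$ for even $d$.

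To a subgroup of $G$ attach the lattice of those $\Bu\in\bZ^2$ such that $A\Bu\in\bZ^2$ for every $A\in\Aut F$ with image in that subgroup. Let $m$ be the determinant of the lattice attached to $G$. When $|G|$ is $4$ or $6$ let $m_1,m_2,m_3$ be the determinants for the three subgroups of order $2$, and when $|G|=6$ let $m_4$ be the determinant for the subgroup of order $3$. We also recover the second theorem of \cite{SX}, with Lemma \ref{subgroup} taking the place of the congruence calculations in Section 3 of that paper.

\begin{theorem}\label{constant}
We have $C_F=W_FA_F$, where $W_F$ is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
\Aut F & |G| & \kappa W_F\\ \hline
\CC_1,\ \CC_2 & 1 & 1\\
\DD_1,\ \DD_2,\ \CC_4 & 2 & 1-\frac1{2m}\\
\CC_3,\ \CC_6 & 3 & 1-\frac2{3m}\\
\DD_4 & 4 & 1-\frac1{2m_1}-\frac1{2m_2}-\frac1{2m_3}+\frac3{4m}\\
\DD_3,\ \DD_6 & 6 & 1-\frac1{2m_1}-\frac1{2m_2}-\frac1{2m_3}-\frac2{3m_4}+\frac4{3m}\\ \hline
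\end{array}
\]
\end{theorem}

\section{Preliminary lemmas}

We write $|\Bx|$ for the maximum norm of a vector. Unless indicated otherwise, implied constants depend at most on $F$ and $\ep$. Besides textbook facts we use the following five results.

\begin{enumerate}
\item[(A)] (Thue \cite{Thue}.) If $L$ is a linear factor of $F$ over $\bC$, then $|L(\Bu)|\gg_{L,\ep}|\Bu|^{-d/2-\ep}$ for all $\Bu\in\bZ^2$ with $L(\Bu)\neq0$.
\item[(B)] (Lang and Weil \cite{LW}.) A smooth surface of degree $d$ in $\bP^3$ over $\bF_p$ has $p^2+O_d(p^{3/2})$ points over $\bF_p$.
\item[(C)] (Heath-Brown \cite[Theorem 5]{HB2}.) An irreducible curve of degree $e$ in $\bP^3$ over $\overline{\bQ}$ has $O_{e,\ep}(B^{2/e+\ep})$ rational points of height at most $B$.
\item[(D)] (Colliot-Th\'el\`ene \cite[Theorem 12]{HB2}.) A smooth surface of degree $d$ in $\bP^3$ over $\overline{\bQ}$ contains only finitely many irreducible curves of degree at most $d-2$.
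\item[(E)] (Browning and Heath-Brown \cite[corollary to Theorem 6]{BHB}.) Suppose that a ternary quadratic form has an integer matrix of determinant $D\neq0$, whose $2\times2$ minors have greatest common divisor $D_0$. Then the number of its primitive integer zeros in a box $|x_i|\leq B_i$, where $B_i\geq1$, is
\[O\Bigl(\tau(|D|)\Bigl(1+\bigl(B_1B_2B_3D_0^{3/2}/|D|\bigr)^{1/3}\Bigr)\Bigr).\]
Here $\tau$ is the divisor function and the implied constant is absolute.
\end{enumerate}
The last is needed only for reducible cubic forms.

Let $\N_F(Z)$ be the set of $\Bu\in\bZ^2$ with $0<|F(\Bu)|\leq Z$, and fix a factorization $F=L_1\cdots L_d$ over $\bC$. Any two of the $L_i$ are linearly independent, so at any non-zero $\Bu\in\bR^2$ all but the smallest of the $|L_i(\Bu)|$ are $\gg|\Bu|$. Thus
\begin{equation}\label{min}
\min_i|L_i(\Bu)|\ll|F(\Bu)|\,|\Bu|^{1-d}.
\end{equation}
By (A) with $\ep=1/4$ it follows that
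\begin{equation}\label{poly}
|\Bu|\ll Z^4\quad\text{for }\Bu\in\N_F(Z).
\end{equation}

\begin{lemma}\label{ellipses}
Let $Z,C>0$. The points $\Bu\in\bR^2$ with $|F(\Bu)|\leq Z$ and $C<|\Bu|\leq2C$ are covered by $d$ ellipses centred at the origin, each of area $O(ZC^{2-d})$, throughout which $F=O(Z)$.
\end{lemma}

\begin{proof}
By (\ref{min}) the points are covered by the ellipses
\[C^{-2}(x^2+y^2)+Z^{-2}C^{2d-2}|L_i(x,y)|^2\leq c\qquad(1\leq i\leq d),\]
where $c$ depends only on $F$. In the $i$-th ellipse $|\Bu|\ll C$ and $|L_i(\Bu)|\ll ZC^{1-d}$, which gives both assertions.
\end{proof}

\begin{lemma}\label{Mahler}
Let $Z\geq1$ and $B\geq Z^{1/d}$. The number of $\Bu\in\N_F(Z)$ with $|\Bu|>B$ is
\begin{equation}\label{tail}
O\left(ZB^{2-d}+Z^{\frac1d}\log2Z\right).
\end{equation}
Moreover $A_F$ is finite, and the number of $\Bu\in\N_F(Z)$ in a given coset of $N\bZ^2$ is
\begin{equation}\label{coset}
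N^{-2}A_FZ^{\frac2d}+O_{F,N}\left(Z^{\frac1{d-1}}\right).
\end{equation}
\end{lemma}

\begin{proof}
If an ellipse centred at the origin contains $n>2$ primitive points, then consecutive ones form with the origin $n$ non-overlapping triangles, so its area is at least $n/2$. Apply Lemma \ref{ellipses} with $C=B,2B,4B,\ldots$ and recall (\ref{poly}). We find that $\N_F(Z)$ has $O(ZB^{2-d}+\log2Z)$ primitive points with $|\Bu|>B$. Replacing $(Z,B)$ by $(Z/g^d,B/g)$ and summing over $g\leq Z^{1/d}$ gives (\ref{tail}).

The same ellipses show that the part of the region $|F(\Bu)|\leq Z$ with $|\Bu|>B$ has area $O(ZB^{2-d})$. So $A_F$ is finite and the part with $|\Bu|\leq B$ has area $A_FZ^{2/d}+O(ZB^{2-d})$. The latter part meets each line in $O(1)$ intervals. By the Lipschitz principle \cite{Dav} the number of points of the coset in it is therefore $N^{-2}$ times its area, with an error $O(B)$. Only $O(B)$ of these points are zeros of $F$. Taking $B=Z^{1/(d-1)}$ and using (\ref{tail}) we obtain (\ref{coset}).
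\end{proof}

\begin{lemma}\label{squares}
Suppose that $F$ has no linear factor over $\bQ$ and let $Z\geq1$. There is a set of $O(\log2Z)$ matrices $T\in\GL_2(\bZ)$ such that each $\Bu\in\N_F(Z)$ satisfies $|T\Bu|\ll Z^{1/d}$ for one of them.
\end{lemma}

\begin{proof}
By (\ref{poly}), $\N_F(Z)$ is covered by $O(\log2Z)$ of the ellipses of Lemma \ref{ellipses}. Write one of them as $Q(\Bu)\leq1$, with $Q$ a positive definite quadratic form. By homogeneity $|F|\ll ZQ^{d/2}$ on $\bR^2$. At non-zero integer points $|F|\geq1$, and so $Q\gg Z^{-2/d}$. Choose $T\in\GL_2(\bZ)$ which reduces $Q$, so that $Q(\Bu)=ax^2+bxy+cy^2$ with $(x,y)=T\Bu$ and $|b|\leq a\leq c$. Then $a\gg Z^{-2/d}$ and $Q(\Bu)\geq a(x^2+y^2)/2$. Hence $|T\Bu|\ll Z^{1/d}$ in the ellipse.
\end{proof}

\section{The surface associated with $F$ and its exceptional points}\label{surface}

For $\Bx=(\Bu,\Bv)$, with $\Bu$ and $\Bv$ pairs of variables, put $\Phi(\Bx)=F(\Bu)-F(\Bv)$, and let $X$ be the surface $\Phi=0$ in $\bP^3$. Call a prime \emph{good} if it does not divide $d\Delta(F)$. Both $X$ and its reductions modulo good primes are smooth, since a non-trivial common zero of the partial derivatives of $F$ would be a repeated zero of $F$.

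We call $(\Bu,\Bv)\in\bZ^4$ \emph{exceptional} if $F(\Bu)=F(\Bv)\neq0$ and $\Bu$ and $\Bv$ lie in different orbits of $\Aut F$. This depends only on the corresponding point of $X$.

\begin{lemma}\label{lines}
A line on $X$ contains at most one exceptional point, up to scalar multiples.
\end{lemma}

\begin{proof}
Suppose that $(\Bu_1,\Bv_1)$ and $(\Bu_2,\Bv_2)$ are linearly independent exceptional points on the line. Let $U$ and $V$ be the matrices with columns $\Bu_1,\Bu_2$ and $\Bv_1,\Bv_2$. Then $F\circ U=F\circ V\neq0$. If $U$ is invertible this form has no repeated factor. If not, it is a multiple of the $d$-th power of a linear form with the same kernel as $U$. The same holds for $V$. By independence $U$ and $V$ have no common null vector, so both are invertible. But then $VU^{-1}$ lies in $\Aut F$ and sends $\Bu_1$ to $\Bv_1$, a contradiction.
\end{proof}

Two primitive integer zeros of $\Phi$ are in the same \emph{class modulo $q$} if one is congruent modulo $q$ to a multiple of the other. Let $p$ be good and fix a class modulo $p$. After scaling its members by $p$-adic units we may suppose that one coordinate, the same for all, equals $1$. By smoothness and Euler's identity, the derivative of $\Phi$ with respect to some other coordinate is a unit. Let $y$ and $z$ be the two remaining coordinates, translated so as to vanish at a chosen member of the class. By the implicit function theorem, all four coordinates are given on the class by power series in $\bZ_p[[y,z]]$, with $y,z\in p\bZ_p$. In particular the class splits into at most $p^{2j-2}$ classes modulo $p^j$, so there are $O(p^{2j})$ classes modulo $p^j$ in all.

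Put $\gamma=2\sqrt2/3$.

\begin{lemma}\label{local}
Let $p$ be good and $j\geq1$. Let $\Bx_1,\ldots,\Bx_s$ be primitive zeros of $\Phi$ lying in at most $n$ classes modulo $p^j$, and let $f_1,\ldots,f_s$ be forms of equal degree with integer coefficients. Then
\[\ord_p\det\bigl(f_a(\Bx_b)\bigr)\geq j\bigl(\gamma s^{3/2}n^{-1/2}-2s\bigr).\]
\end{lemma}

\begin{proof}
Let $n=1$, and scale the points as above, with $y$ and $z$ vanishing at $\Bx_1$. Their values $y_b,z_b$ at $\Bx_b$ lie in $p^j\bZ_p$. Each row of the matrix is a convergent $\bZ_p$-linear combination of the rows $(y_b^\mu z_b^\nu)_{b\leq s}$. When we expand by multilinearity only the terms with $s$ distinct monomials $y^\mu z^\nu$ survive. There are fewer than $(e+2)^2/2$ monomials of degree at most $e$, so the $i$-th monomial in order of degree has degree at least $\sqrt{2i}-2$. The order of the determinant is therefore at least
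\[j\sum_{i=1}^s\bigl(\sqrt{2i}-2\bigr)\geq j\bigl(\gamma s^{3/2}-2s\bigr).\]
In general let the classes contain $s_1,\ldots,s_n$ of the points. Take the Laplace expansion along the corresponding groups of columns, apply the case $n=1$ to each minor, and note that $\sum s_i^{3/2}\geq s^{3/2}n^{-1/2}$ by convexity.
\end{proof}

Let $\ell$ be the least good prime. For $B\geq1$ and $T\in\GL_4(\bZ)$ let $\cS$ be the set of primitive zeros $\Bx$ of $\Phi$ with $|T\Bx|\leq B$, and put
\[K=B^{\frac3{2\sqrt d}+\ep}.\]
The implied constants in the next two lemmas do not depend on $T$.

\begin{lemma}\label{aux}
Let $q=\ell^j\leq K$, with $j\geq0$. For each class modulo $q$ there is a form of degree $O(K/q)$, not divisible by $\Phi$, which vanishes at all points of $\cS$ in the class.
\end{lemma}

\begin{proof}
Put $k=\lceil MK/q\rceil$, where $M\geq d$ is a large constant. The space of forms of degree $k$ modulo multiples of $\Phi$ has dimension
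\[s=\binom{k+3}3-\binom{k-d+3}3=\frac{dk^2}2+O(k).\]
Choose a basis $f_1,\ldots,f_s$ consisting of monomials in the coordinates of $T\Bx$. If no non-trivial linear combination of these vanishes at all points of $\cS$ in the class, then there are $s$ such points for which the integer $D=\det(f_a(\Bx_b))$ is non-zero. Plainly
\[\log|D|\leq ks\log B+s\log s.\]
We apply Lemma \ref{local} to the modulus $q$, if $q>1$, with $n=1$. We also apply it to each good prime $p\leq k$ other than $\ell$, where by (B) we may take $n$ with $n^{-1/2}\geq p^{-1}-O(p^{-3/2})$. Since $\sum_{p\leq k}p^{-1}\log p=\log k+O(1)$ and $\sum_{p\leq k}\log p\ll k\ll s^{1/2}$, this gives
\[\log|D|\geq\gamma s^{3/2}\log(qk)-O\bigl(s^{3/2}+s\log q\bigr).\]
Now $k/(\gamma\sqrt s)=3/(2\sqrt d)+O(1/k)$ and $\log q\ll\log B$. Comparing the two bounds we find that
\[\log(qk)\leq\left(\frac3{2\sqrt d}+O\left(\frac1k\right)\right)\log B+O(1),\]
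with constants independent of $M$. As $k\geq M$, the right side is at most $\log K+O(1)$ when $M$ is large. The left side is at least $\log K+\log M$, so we have a contradiction once $M$ is large enough in terms of $F$ and $\ep$.
\end{proof}

Define
\[\theta=\begin{cases}1+\sqrt3/2&\text{if }d=3,\\ \max\{1,3/\sqrt d\}&\text{if }d\geq4.\end{cases}\]

\begin{lemma}\label{count}
For $B\geq1$ and $T\in\GL_4(\bZ)$ there are $O(B^{\theta+\ep})$ exceptional points $\Bx$ with $|T\Bx|\leq B$.
\end{lemma}

\begin{proof}
Since $\theta\geq1$ it is enough to count primitive points. Let $\ell^J\leq K<\ell^{J+1}$, and fix a form as in Lemma \ref{aux} for every class modulo each of $1,\ell,\ldots,\ell^J$. Given $\Bx\in\cS$, let $P_0,\ldots,P_J$ be the forms belonging to its classes. They all vanish at $\Bx$, and $P_0$ is the same for every $\Bx$. Choose an irreducible component $\Gamma$, over $\overline\bQ$, of the curve $\Phi=P_0=0$ which passes through $\Bx$.

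Suppose first that $P_J$ does not vanish identically on $\Gamma$. Then for some $j\geq1$ the form $P_{j-1}$ vanishes on $\Gamma$ and $P_j$ does not. So $\Bx$ is a zero of $P_j$ on a component of $\Phi=P_{j-1}=0$ which is not contained in $P_j=0$. The class of $\Bx$ modulo $\ell^j$ determines both forms, and by B\'ezout's theorem it leaves at most
\[d\,\deg P_{j-1}\deg P_j\ll K^2\ell^{-2j}\]
possibilities for $\pm\Bx$. There are $O(\ell^{2j})$ classes, so on summing over $j$ we obtain $O(K^2\log2K)$ points.

Suppose next that $P_J$ vanishes on $\Gamma$. Then $\deg\Gamma\leq d\deg P_J=O(1)$, and $\Gamma$ is one of the $O(K)$ components of $\Phi=P_0=0$. By (C), applied to $T\Gamma$, those of degree at least $d-1$ contribute $O(KB^{2/(d-1)+\ep})$ points. By (D) there are $O(1)$ of smaller degree. They contribute $O(B^{1+\ep})$ exceptional points, by Lemma \ref{lines} for the lines and by (C) for the others.

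The total is
\[O\left(K^2\log2K+KB^{\frac2{d-1}+\ep}+B^{1+\ep}\right).\]
We have $\sqrt3<1+\sqrt3/2$, and $2/(d-1)\leq3/(2\sqrt d)$ for $d\geq4$. So the total is $O(B^{\theta+3\ep})$ in every case, which suffices since $\ep$ is arbitrary.
\end{proof}

Reducible cubic forms call for a separate estimate.

\begin{lemma}\label{reducible}
Let $F$ be a cubic form which is reducible over $\bQ$, and let $B\geq1$. There are $O(B^{1+\ep})$ exceptional points $\Bx=(\Bu,\Bv)$ with $|\Bx|\leq B$ and $|F(\Bu)|\leq B^2$.
\end{lemma}

\begin{proof}
Again it is enough to count primitive points. A rational change of variables and a scaling of $F$ alter $B$ only by a constant factor. So, completing the square, we may suppose that $F=x(y^2+ax^2)$ with $a$ a non-zero integer. Write $\Bu=(x_1,y_1)$, $\Bv=(x_2,y_2)$ and $h=F(\Bu)=F(\Bv)$. By symmetry we may take $|x_2|\leq|x_1|$. Put
\[w=x_1-x_2,\quad z_1=x_1+x_2,\quad z_2=y_1-y_2,\quad z_3=y_1+y_2.\]
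Then $w\neq0$, for otherwise $\Bv=(x_1,\pm y_1)$ would be in the orbit of $\Bu$. With $(c_1,c_2,c_3)=(3a,1,1)$ the equation of $X$ becomes
\begin{equation}\label{cubic}
2z_1z_2z_3+w\left(c_1z_1^2+c_2z_2^2+c_3z_3^2+aw^2\right)=0.
\end{equation}

We first show that our points lie on few planes. Choose $\rho\in\bC$ with $\rho^2=-a$ so that $e=y_1-\rho x_1$ and $e'=y_1+\rho x_1$ satisfy $|e|\leq|e'|$. Then $h=x_1ee'$ and $|2\rho x_2|\leq|e'-e|\leq2|e'|$. With $(\rho_1,\rho_2,\rho_3)=(1,\rho,\rho)$ we have
\[\prod_{i=1}^3(z_i-\rho_iw)=2x_2\left((e+\rho x_2)^2-y_2^2\right)=2x_2e(e+2\rho x_2)-2h,\]
and hence
\begin{equation}\label{product}
\prod_{i=1}^3|z_i-\rho_iw|\leq8|h|\leq8B^2.
\end{equation}
Write $(z_i,w)=g_i(s_i,t_i)$ with $g_i=\gcd(z_i,w)$. By (\ref{cubic}), $w$ divides $2z_1z_2z_3$, so $|w|\leq2g_1g_2g_3$. Thus
\[\prod_{i=1}^3|t_i(s_i-\rho_it_i)|\leq\frac{8B^2|w|^3}{(g_1g_2g_3)^2}\leq32B^2|w|\leq64B^3.\]
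For some $i$, therefore, $(z_i,w)=g(s,t)$ with $s$ and $t$ coprime and
\begin{equation}\label{planes}
t\neq0,\qquad H=\max\{|s|,|t|\}\leq2B,\qquad|s-\rho_it|\leq4B/|t|.
\end{equation}
For each $i$ and each of the two values of $\rho$ there are $O(B\log2B)$ such pairs $(s,t)$.

Now fix $i$, $s$ and $t$, and let $\{i,j,k\}=\{1,2,3\}$. By (\ref{cubic}) the point $(z_j:z_k:g)$, which determines $\pm\Bx$, lies on the conic
\[c_jtz_j^2+2sz_jz_k+c_ktz_k^2+t(c_is^2+at^2)g^2=0.\]
Its determinant
\[D(s,t)=t(c_is^2+at^2)(c_jc_kt^2-s^2)\]
is a quintic form without repeated factors, because $c_1c_2c_3\neq-a$. For the $O(1)$ pairs with $D(s,t)=0$ the conic gives at most two lines on $X$, and Lemma \ref{lines} applies. For the others we use (E). Two of the minors are $c_jc_kt^2-s^2$ and $st(c_is^2+at^2)$. These are coprime forms, so $D_0=O(1)$. Further $|z_j|,|z_k|\leq2B$, $g\leq2B/H$ and $|D|\ll H^5$. The conic therefore contributes
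\[\ll B^\ep\left(1+B(H|D|)^{-1/3}\right)\ll B^\ep\left(1+B|D|^{-2/5}\right)\]
points. By (\ref{coset}), applied to the form $D$, there are $O(Y^{2/5})$ pairs $(s,t)$ with $Y\leq|D|<2Y$, for any $Y\geq1$. So the sum of $|D|^{-2/5}$ over the pairs (\ref{planes}) with $D\neq0$ is $O(\log2B)$, and the lemma follows.
\end{proof}

\section{Automorphisms of $F$ and integer points}

For $\Bu\in\bZ^2$ put
\[\Aut(F;\Bu)=\{A\in\Aut F:A\Bu\in\bZ^2\},\qquad n(\Bu)=|\Aut(F;\Bu)|.\]
If $N$ is a common denominator for the entries of the matrices in $\Aut F$, then $\Aut(F;\Bu)$ depends only on $\Bu$ modulo $N$. We define the positive rational number
\begin{equation}\label{WF}
W_F=\frac1{N^2}\sum_{\Bu\bmod N}\frac1{n(\Bu)}.
\end{equation}
The next lemma serves only to evaluate $W_F$ and is not needed for Theorem \ref{MT}.

\begin{lemma}\label{subgroup}
For every $\Bu\in\bZ^2$ the set $\Aut(F;\Bu)$ is a subgroup of $\Aut F$.
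\end{lemma}

\begin{proof}
Let $A,A'\in\Aut(F;\Bu)$, and let $\Lambda\subseteq\bZ^2$ be generated by $\Bu$, $A\Bu$ and $A'\Bu$. As $\Aut F$ is finite, it suffices to show that $\Bw=AA'\Bu$ lies in $\Lambda$. If $\Lambda$ has rank less than $2$ then $A'\Bu=\pm\Bu$ and this is clear, so suppose that it has rank $2$.

The elements of $\Aut F$ have finite order, hence integer trace and determinant $\pm1$. The Cayley--Hamilton identity and its polarization give
\begin{gather*}
A^{-1}=\pm\bigl((\tr A)I-A\bigr),\\
AA'+A'A=(\tr A)A'+(\tr A')A+\bigl(\tr(AA')-\tr A\,\tr A'\bigr)I.
\end{gather*}
Thus $A^{-1}\Bu$ and $\Bw+A'A\Bu$ lie in $\Lambda$. Writing $[\ ,\ ]$ for the determinant of two vectors, we have, modulo $\det\Lambda$,
\begin{gather*}
[\Bu,\Bw]=\pm[A^{-1}\Bu,A'\Bu]\equiv0,\qquad[A\Bu,\Bw]=\pm[\Bu,A'\Bu]\equiv0,\\
[A'\Bu,\Bw]\equiv-[A'\Bu,A'A\Bu]=\pm[\Bu,A\Bu]\equiv0.
\end{gather*}
So $[\Bv,\Bw]$ is an integer multiple of $\det\Lambda$ for all $\Bv\in\Lambda$, and $\Bw\in\Lambda$ by Cramer's rule.
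\end{proof}

\section{Proof of Theorems \ref{MT} and \ref{constant}}

Let $M_F(Z)$ be the number of orbits of $\Aut F$ on $\bQ^2$ which meet $\N_F(Z)$. The points with a non-trivial stabilizer lie on $O(1)$ lines through the origin, and each such line contains $O(Z^{1/d})$ points of $\N_F(Z)$. The orbit of any other $\Bu\in\N_F(Z)$ meets $\N_F(Z)$ in exactly $n(\Bu)$ points. Hence, by (\ref{coset}) and (\ref{WF}),
\[M_F(Z)=\sum_{\Bu\in\N_F(Z)}\frac1{n(\Bu)}+O\left(Z^{\frac1d}\right)=W_FA_FZ^{\frac2d}+O\left(Z^{\frac1{d-1}}\right).\]

For $B\geq Z^{1/d}$ let $E(Z,B)$ be the number of exceptional points $\Bx=(\Bu,\Bv)$ with $|\Bx|\leq B$ and $|F(\Bu)|\leq Z$. The form $F$ maps the orbits counted by $M_F(Z)$ onto the integers counted by $R_F(Z)$. Discard the orbit of $\Bu$ for each point counted by $E(Z,B)$, and also the orbit of each $\Bu\in\N_F(Z)$ with $|\Bu|>B$. On the remaining orbits the map is injective. By (\ref{tail}), therefore,
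\begin{equation}\label{final}
R_F(Z)=W_FA_FZ^{\frac2d}+O\left(E(Z,B)+ZB^{2-d}+Z^{\frac1{d-1}}\right).
\end{equation}
Since $\beta_F\geq1/(d-1)$ in all cases, it remains to choose $B$.

Suppose that $F$ has no linear factor over $\bQ$, and take $B=Z$. Apply Lemma \ref{squares} to both $\Bu$ and $\Bv$, and then Lemma \ref{count} to each of the $O(\log^22Z)$ block diagonal matrices which result. This gives $E(Z,B)\ll Z^{\theta/d+\ep}$, and so
\begin{equation}\label{better}
R_F(Z)=W_FA_FZ^{\frac2d}+O\left(Z^{\frac\theta d+\ep}+Z^{\frac1{d-1}}\right).
\end{equation}
Here $\theta/d$ equals $(2+\sqrt3)/6$ for $d=3$, $3/(d\sqrt d)$ for $4\leq d\leq8$ and $1/d$ for $d\geq9$. In each case it is at most $\beta_F$, whether $\beta_F$ is given by (\ref{beta1}) or by (\ref{beta2}).

Suppose that $F$ has a linear factor over $\bQ$, so that (\ref{beta1}) applies. If $d\geq4$, take $B=Z^{1/(d-2+\theta)}$. Then $B^\theta=ZB^{2-d}=Z^{\beta_F}$, and $E(Z,B)\ll B^{\theta+\ep}$ by Lemma \ref{count} with $T=I$. If $d=3$, take $B=Z^{1/2}$. Then $ZB^{-1}=Z^{1/2}$, and $E(Z,B)\ll Z^{1/2+\ep}$ by Lemma \ref{reducible}. In view of (\ref{final}), Theorem \ref{MT} is proved, with $C_F=W_FA_F$.

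Finally we evaluate (\ref{WF}). By Lemma \ref{subgroup} the image $G_\Bu$ of $\Aut(F;\Bu)$ in $G$ is a subgroup, and $n(\Bu)=\kappa|G_\Bu|$. The proper non-trivial subgroups $G_i$ of $G$ are those used to define the numbers $m_i$, and each of them is maximal. So the proportion of $\Bu$ modulo $N$ with $G_\Bu=G$ is $1/m$, the proportion with $G_\Bu=G_i$ is $1/m_i-1/m$, and for all other $\Bu$ the group $G_\Bu$ is trivial. Thus
\[\kappa W_F=1-\frac1m\left(1-\frac1{|G|}\right)-\sum_i\left(\frac1{m_i}-\frac1m\right)\left(1-\frac1{|G_i|}\right).\]
The sum is empty when $|G|\leq3$. The orders $|G_i|$ are $2,2,2$ when $|G|=4$ and $2,2,2,3$ when $|G|=6$. Substituting these values gives the table in Theorem \ref{constant}. \qed

\medskip
We remark that if $F$ has no real linear factor then the whole region $|F(\Bu)|\leq Z$ lies in a square of side $O(Z^{1/d})$. The term $Z^{1/(d-1)}$ in (\ref{coset}), and hence in (\ref{better}), may then be replaced by $Z^{1/d}$.

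\end{document}
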